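\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Two-phase flow with singular energy: an elementary construction]
{An elementary construction of a two-phase flow with singular energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}

\newcommand{\setR}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{{\,\mathrm d}}
\newcommand{\nml}{\mathbf{n}}
\newcommand{\nrg}{\mathbf E}
\newcommand{\Hn}{H^2_{\nml}}
\newcommand{\bc}{{\boldsymbol{c}}}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Canc\`es and Matthes on global weak solutions
  to a non-local model for the demixing of polymers, whose gradient energy is singular at the pure phases.
  The proof uses no optimal transport.
  After a change of unknown, one implicit time step is an elliptic system with bounded nonlinearities,
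  and is solved directly by Schauder's theorem.
  Thanks to the singularity, the maximum principle keeps the discrete solution away from the pure phases.
  All a priori bounds are then derived from the energy inequality.
  The argument also yields slightly better regularity, and extends to non-convex domains.
\end{abstract}

\maketitle

\section{Introduction}
This note is about the existence of volume fractions $c_1,c_2\ge0$ and potentials $\mu_1,\mu_2$ with
\begin{subequations}
  \label{eq:eqs}
  \begin{align}
    \label{eq:cont}
    \partial_tc_i &= \dv(m_i c_i\nabla\mu_i), \qquad i=1,2,\\
    c_1+c_2 &= 1,\\
    \label{eq:lagr}
    \mu_1-\mu_2 &= -f'(c_1)\Delta f(c_1) + \chi\big(\tfrac12-c_1\big).
  \end{align}
\end{subequations}
Here $m_1,m_2,\chi$ are positive constants,
and the spatial domain $\Omega\subset\setR^d$, $d\in\{2,3\}$, is bounded, smooth and convex.
The boundary and initial conditions are
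\begin{align}
  \label{eq:bcic}
  \nml\cdot(c_i\nabla\mu_i)=0,\quad \nml\cdot\nabla c_i=0\quad\text{on $\partial\Omega$},
  \qquad c_i(0)=c_i^0 .
\end{align}
The hypotheses on $f$ are those of Canc\`es and Matthes \cite{CM}.
\begin{asm}
  \label{asm}
  The function $f\in C([0,1])\cap C^\infty((0,1))$ obeys $f(1-r)=-f(r)$.
  On $(0,1)$, the derivative $f'$ is positive and $a:=1/(f')^2$ is concave.
  At both end points, $f'$ tends to $+\infty$.
\end{asm}
The model case is $f(r)=\arcsin(2r-1)$, with $a(r)=r(1-r)$.
It corresponds to de Gennes' energy for polymer blends \cite{deGennes};
the dynamics \eqref{eq:eqs} goes back to \cite{EPM,OE}.

\subsection{Non-local and local models}
Existence of weak solutions under Assumption \ref{asm} is the main theorem of \cite{CM}.
The case of affine $f$ had been settled in \cite{CMN},
and a convergent finite volume scheme for that case is given in \cite{CN}.
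The only proof for singular $f$ that we know of is the original one.
It rests on minimizing movements in the Wasserstein metric.
The minimizers are not known to avoid the values $0$ and $1$, and this causes much of the work:
the $H^2$-bound is obtained by flow interchange with the heat equation and a regularization of $f$,
and \eqref{eq:lagr} has to be recovered from Kantorovich potentials on the set $\{0<c_1<1\}$.

If the two fluxes are required to cancel pointwise,
one arrives at a different, local equation of Cahn-Hilliard type.
For de Gennes' energy with a logarithmic potential,
Conti, Giorgini and Ricchi \cite{CGR} recently constructed weak solutions to that equation
on general smooth domains, starting from an existence theorem for non-degenerate coefficients.

\subsection{Semilinear structure}
We take $u=f(c_1)$ as the unknown, and write $c_1=g(u)$.
Then \eqref{eq:lagr} becomes
\begin{align}
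  \label{eq:semilinear}
  -\Delta u = g'(u)\,w,\qquad w=\mu_1-\mu_2+\chi\big(c_1-\tfrac12\big).
\end{align}
In this form, the singularity of $f$ helps twice.
First, $g=f^{-1}$ extends by constants to a $C^1$-function on $\setR$.
So $u$ is unconstrained, and all nonlinearities are bounded and continuous.
Second, $g'$ vanishes at the pure phases.
If $w$ is bounded and a small term $\tau u$ is added on the left of \eqref{eq:semilinear},
then the maximum principle prevents $u$ from reaching them.
Our approximate solutions thus satisfy $0<\min c_1\le\max c_1<1$,
and the chain rule can be applied to them freely.

The remaining features of our scheme are common practice:
implicit Euler steps, explicit treatment of the concave part of the energy,
elliptic regularization of the potentials, and a fixed point argument.
See \cite{EMP,HJT,JS} for their use in related cross-diffusion systems.

\subsection{Estimates}
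We use only one Lyapunov functional, the energy.
It bounds $f(c_1)$ in $H^1$, and it bounds the time integral
of the dissipation $D=\sum_im_i\int_\Omega c_i|\nabla\mu_i|^2\dd x$.
Second derivatives are estimated at each fixed time:
multiplication of \eqref{eq:lagr} by $-\Delta c_1$ gives
\begin{align}
  \label{eq:idea}
  J:=\int_\Omega f'(c_1)\Delta c_1\,\Delta f(c_1)\dd x
  \le C+C\sqrt D\,\bigg(\sum_i\int_\Omega\frac{|\nabla c_i|^2}{c_i}\dd x\bigg)^{1/2}.
\end{align}
That $J$ controls $\Delta f(c_1)$ in $L^2$ was shown in \cite{CM};
the prototype for $f(r)=\sqrt r$ is in \cite{GST,JM}.
We give a shorter derivation from Bochner's formula, which controls $\Delta c_1$ as well.
The idea of deducing the $H^2$-bound from the energy estimates, without an entropy, appears in \cite{CGR}.
For the de Gennes nonlinearity considered there, the sum in \eqref{eq:idea} is bounded by the energy.
For general $f$, we absorb it by means of an inequality of Lions and Villani \cite{LV}.

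\subsection{Weak formulation}
The notion of solution is taken from \cite{CM}.
Fix any $\omega\in C([0,1])$ that vanishes at $0$, is smooth and positive on $(0,1]$, and satisfies
\begin{align*}
  \omega(r)\omega(1-r)=1/f'(r)\qquad\text{for $0<r<1$}.
\end{align*}
An example is $\omega(r)=f'(r)^{-\theta(r)}$,
where $\theta$ is smooth, equals one near $r=0$, and $\theta(r)+\theta(1-r)=1$.
Put $\alpha(r)=r/\omega(r)$ and $\alpha(0)=0$.
Concavity of $a$ gives $a(r)\ge2a(\frac12)r$ for $r\le\frac12$.
Hence $\alpha(r)=O(\sqrt r)$, and $\alpha\in C([0,1])$.
The equations are written in terms of $q_i=\omega(c_i)\mu_i$, using that
\begin{align}
  \label{eq:factor}
  c_i=\omega(c_i)\,\alpha(c_i),\qquad
  \nabla c_i=\omega(c_i)\,\omega(1-c_i)\nabla f(c_i).
\end{align}

\subsection{Main result}
Let $\Omega_T=(0,T)\times\Omega$.
A \emph{test function} is a $\xi\in C^\infty(\setR_{\ge0}\times\overline\Omega)$
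with $\nml\cdot\nabla\xi=0$ on $\partial\Omega$
that vanishes for $t$ outside of a compact subset of $\setR_{>0}$.
\begin{thm}
  \label{thm:main}
  Suppose that $c_1^0,c_2^0:\Omega\to[0,1]$ satisfy $c_1^0+c_2^0\equiv1$ and $f(c_1^0),f(c_2^0)\in H^1(\Omega)$.
  Then there are $\bc=(c_1,c_2):\setR_{\ge0}\times\Omega\to[0,1]^2$
  and $q_1,q_2:\setR_{\ge0}\times\Omega\to\setR$ such that, for $i=1,2$ and all $T>0$:
  \begin{itemize}
  \item $c_i:\setR_{\ge0}\to L^2(\Omega)$ is H\"older continuous with exponent $1/4$, and $c_i(0)=c_i^0$;
  \item $c_i$ and $f(c_i)$ belong to $L^\infty(\setR_{\ge0};H^1(\Omega))$ and to $L^3(0,T;H^2(\Omega))$;
  \item $\nml\cdot\nabla c_i(t)=\nml\cdot\nabla f(c_i(t))=0$ on $\partial\Omega$ for a.e.\ $t$;
  \item $q_i\in L^2(0,T;L^{3/2}(\Omega))\subset L^{3/2}(\Omega_T)$.
  \end{itemize}
  These functions solve \eqref{eq:eqs} weakly: for every test function $\xi$ and $i=1,2$,
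  \begin{subequations}
    \begin{align}
      \label{eq:wfcont}
      \int_0^\infty\!\!\int_\Omega\Big[\partial_t\xi\,c_i
      +m_iq_i\big(\alpha(c_i)\Delta\xi+\omega(1-c_i)\nabla f(c_i)\cdot\nabla\xi\big)\Big]\dd x\dd t=0,
    \end{align}
    and almost everywhere on $\setR_{\ge0}\times\Omega$ one has $c_1+c_2=1$ and
    \begin{align}
      \label{eq:wfpot}
      \omega(c_1)q_2-\omega(c_2)q_1=\Delta f(c_1)+\frac\chi2(c_1-c_2)\,\omega(c_1)\omega(c_2).
    \end{align}
  \end{subequations}
\end{thm}
This contains \cite[Theorem 1]{CM}, where the second order regularity is $f(c_i)\in L^2(0,T;H^2(\Omega))$.
Convexity of $\Omega$ can be dropped, see Remark \ref{rmk:nonconvex}.
No result from the research papers cited above is used in the proof.

\subsection{Plan of the paper}
Section \ref{sct:prelim} lists the textbook facts on which we rely.
The scheme is solved in Section \ref{sct:scheme}.
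Sections \ref{sct:c} and \ref{sct:q} contain the bounds on the $c_i$ and on the $q_i$,
and the time step is sent to zero in Section \ref{sct:limit}.

\subsection{Notation}
Constants $C$ may depend on $\Omega$, $f$, $\omega$, $\chi$, $m_1$, $m_2$ and the initial data,
but not on the step size $\tau$, the step number $n$, or $T$.
Matrices carry the Frobenius norm.
By $\Hn$ we denote the closed subspace of all $v\in H^2(\Omega)$ with $\nml\cdot\nabla v=0$ on $\partial\Omega$.

\section{Preliminaries from elliptic theory}
\label{sct:prelim}

\subsection{Standard tools}
We use the theorems of Lax-Milgram and Rellich,
and Schauder's theorem that a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point.
Since $d\le3$, the space $H^2(\Omega)$ embeds into $W^{1,6}(\Omega)\cap C(\overline\Omega)$,
and the Sobolev-Poincar\'e inequality $\|v\|_{L^{3/2}}\le C\|\nabla v\|_{L^1}$ holds for $v$ of mean zero.
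For $\tau>0$, the operator $-\Delta+\tau$ is an isomorphism from $\Hn$ to $L^2(\Omega)$, and
\begin{align}
  \label{eq:H2}
  \|v\|_{H^2}\le C\big(\|\Delta v\|_{L^2}+\|v\|_{L^2}\big)\qquad\text{for $v\in\Hn$}.
\end{align}
See \cite{GT,Grisvard} for these facts.
Expansion in Neumann eigenfunctions shows that $C^\infty(\overline\Omega)\cap\Hn$ is dense in $\Hn$.
By the chain rule and the embedding above,
$\Phi(v)\in\Hn$ whenever $v\in\Hn$ and $\Phi$ is smooth near $v(\overline\Omega)$.

\subsection{Maximum principle}
We need the following form of the usual truncation argument.
\begin{lem}
  \label{lem:max}
  Let $0\le A\in L^\infty(\Omega)$, $h\in L^2(\Omega)$ and $\tau,k>0$.
  Assume that $v\in H^1(\Omega)$ satisfies
  \begin{align*}
    \int_\Omega\big(A\nabla v\cdot\nabla\zeta+\tau v\zeta\big)\dd x=\int_\Omega h\zeta\dd x
    \qquad\text{for all $\zeta\in H^1(\Omega)$}.
  \end{align*}
  If $|h|\le\tau k$ a.e.\ on $\{|v|>k\}$, then $|v|\le k$ a.e.
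\end{lem}
\begin{proof}
  For $\zeta=(v-k)_+$, we get $\tau\int_\Omega\zeta^2\dd x\le\int_\Omega(h-\tau k)\zeta\dd x\le0$.
  The same applies to $-v$.
\end{proof}

\section{Time-discrete approximation via a fixed point argument}
\label{sct:scheme}
We first record some consequences of Assumption \ref{asm}.
With $a(0)=a(1)=0$, the function $a$ is continuous, concave and symmetric on $[0,1]$.
So $f'$ is non-increasing on $(0,\frac12]$, where $f\le0$, and non-decreasing on $[\frac12,1)$, where $f\ge0$.
Thus $ff''\ge0$, and
\begin{align}
  \label{eq:fprop}
  f'\ge f'(\tfrac12)>0,\qquad \text{$f^2$ is convex on $[0,1]$}.
\end{align}
Let $L=f(1)=-f(0)$.
Define $g:\setR\to[0,1]$ as $f^{-1}$ on $[-L,L]$, as $0$ on $(-\infty,-L)$, and as $1$ on $(L,\infty)$.
Since $f'$ blows up at $0$ and $1$, we have $g\in C^1(\setR)$, with
\begin{align*}
  g'=\sqrt{a(g)}=\omega(g)\,\omega(1-g).
\end{align*}
In particular, $g'$ is bounded, and $g'(s)=0$ for $|s|\ge L$.

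Fix $\tau\in(0,1]$, and put $u^0=f(c_1^0)$.
For $n\ge1$, we look for $u^n\in\Hn$ and $\mu_1^n,\mu_2^n\in H^1(\Omega)$ such that,
with $c_1^n=g(u^n)$ and $c_2^n=1-g(u^n)$,
\begin{subequations}
  \label{eq:scheme}
  \begin{gather}
    \label{eq:scheme1}
    \int_\Omega\big[(c_i^n+\tau)\nabla\mu_i^n\cdot\nabla\zeta+\tau\mu_i^n\zeta\big]\dd x
    =-\int_\Omega\frac{c_i^n-c_i^{n-1}}{m_i\tau}\,\zeta\dd x
    \qquad\text{for $\zeta\in H^1(\Omega)$, $i=1,2$},\\
    \label{eq:scheme2}
    -\Delta u^n+\tau u^n=g'(u^n)\big[\mu_1^n-\mu_2^n+\chi\big(c_1^{n-1}-\tfrac12\big)\big].
  \end{gather}
\end{subequations}
\begin{lem}
  \label{lem:existence}
  The system \eqref{eq:scheme} can be solved successively for $n=1,2,\ldots$,
  with $\max_{\overline\Omega}|u^n|<L$.
\end{lem}
\begin{proof}
  Given $v\in L^2(\Omega)$, put $c_1=g(v)$ and $c_2=1-g(v)$.
  By Lax-Milgram, \eqref{eq:scheme1} with $c_i$ in place of $c_i^n$ has a unique solution $\mu_i\in H^1(\Omega)$.
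  Since $|c_i-c_i^{n-1}|\le1$, Lemma \ref{lem:max} gives $|\mu_i|\le1/(m_i\tau^2)$.
  Hence $w=\mu_1-\mu_2+\chi(c_1^{n-1}-\frac12)$ satisfies $|w|\le W_\tau$, with $W_\tau$ independent of $v$.
  Define
  \begin{align*}
    \Psi(v)=(-\Delta+\tau)^{-1}\big[g'(v)w\big]\in\Hn.
  \end{align*}
  All values of $\Psi$ lie in one closed ball of $H^1(\Omega)$, which is a compact convex subset of $L^2(\Omega)$.

  To see that $\Psi$ is continuous on $L^2(\Omega)$, let $v_k\to v$,
  and denote the corresponding quantities by $c_{i,k}$, $\mu_{i,k}$ and $w_k$.
  Subtract the equations for $\mu_{i,k}$ and $\mu_i$, and test with $\mu_{i,k}-\mu_i$:
  \begin{align*}
    \tau\|\mu_{i,k}-\mu_i\|_{H^1}
    \le\|(c_{i,k}-c_i)\nabla\mu_i\|_{L^2}+\frac1{m_i\tau}\|c_{i,k}-c_i\|_{L^2}.
  \end{align*}
  The functions $c_{i,k}$ and $g'(v_k)$ are uniformly bounded and converge in measure to $c_i$ and $g'(v)$.
  By dominated convergence, the right-hand side tends to zero, and then $g'(v_k)w_k\to g'(v)w$ in $L^2(\Omega)$.
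  So $\Psi(v_k)\to\Psi(v)$.

  Schauder's theorem provides a fixed point $u^n$, that is, a solution of \eqref{eq:scheme}.
  Finally, choose $\ell\in(0,L)$ so close to $L$ that $W_\tau\, g'(s)\le\tau\ell$ for all $|s|>\ell$.
  Lemma \ref{lem:max}, applied to \eqref{eq:scheme2}, yields $|u^n|\le\ell$.
\end{proof}
For $n\ge1$, the $c_i^n$ thus take values in a compact subset of $(0,1)$, and they belong to $\Hn$.
Moreover, $u^n=f(c_1^n)=-f(c_2^n)$, and \eqref{eq:scheme2} can be divided by $g'(u^n)=1/f'(c_1^n)$:
\begin{align}
  \label{eq:potdiff}
  \mu_1^n-\mu_2^n=-f'(c_1^n)\Delta u^n+\tau(ff')(c_1^n)+\chi\big(\tfrac12-c_1^{n-1}\big).
\end{align}

\section{A priori bounds for the volume fractions}
\label{sct:c}
The discrete energy and its dissipation are
\begin{align*}
  \nrg^n=\frac12\int_\Omega\big[|\nabla u^n|^2+\tau(u^n)^2+\chi c_1^nc_2^n\big]\dd x,\qquad
  D^n=\sum_{i=1}^2m_i\bigg[\int_\Omega c_i^n|\nabla\mu_i^n|^2\dd x+\tau\|\mu_i^n\|_{H^1}^2\bigg].
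\end{align*}
\begin{lem}
  \label{lem:energy}
  For $n\ge1$, we have $\nrg^n+\tau D^n\le\nrg^{n-1}$.
  Furthermore, for all $n\ge k\ge0$,
  \begin{align}
    \label{eq:energy}
    \|u^n\|_{H^1}+\|c_1^n\|_{H^1}\le C,\qquad
    \tau\sum_{j=1}^\infty D^j\le C,\qquad
    \|c_1^n-c_1^k\|_{L^2}\le C\big((n-k)\tau\big)^{1/4}.
  \end{align}
\end{lem}
\begin{proof}
  Write $c,u$ for $c_1^n,u^n$, and $\hat c,\hat u$ for $c_1^{n-1},u^{n-1}$.
  Let $Y=f'(c)\nabla u$.
  Since $\hat c=g(\hat u)$, we have $\nabla\hat c=\sqrt{a(\hat c)}\,\nabla\hat u$, also for $n=1$.
  Therefore
  \begin{align*}
    \tfrac12|\nabla\hat u|^2\ge Y\cdot\nabla\hat c-\tfrac12a(\hat c)|Y|^2,
    \qquad\text{while}\qquad
    \tfrac12|\nabla u|^2= Y\cdot\nabla c-\tfrac12a(c)|Y|^2.
  \end{align*}
  Subtract, and use the concavity of $a$ together with $a'=-2f''/(f')^3$:
  \begin{align*}
    \tfrac12|\nabla u|^2-\tfrac12|\nabla\hat u|^2
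    \le Y\cdot\nabla(c-\hat c)-\tfrac12a'(c)|Y|^2(c-\hat c)
    =\nabla u\cdot\nabla\big[f'(c)(c-\hat c)\big].
  \end{align*}
  Convexity of $f^2$ and concavity of $r(1-r)$ give
  \begin{align*}
    \tfrac12u^2-\tfrac12\hat u^2\le(ff')(c)\,(c-\hat c),\qquad
    \tfrac12c(1-c)-\tfrac12\hat c(1-\hat c)\le\big(\tfrac12-\hat c\big)(c-\hat c).
  \end{align*}
  We integrate these three inequalities.
  By \eqref{eq:potdiff}, and by \eqref{eq:scheme1} with $\zeta=\mu_i^n$,
  \begin{align*}
    \nrg^n-\nrg^{n-1}\le\int_\Omega(\mu_1^n-\mu_2^n)(c-\hat c)\dd x
    =\sum_{i=1}^2\int_\Omega\mu_i^n(c_i^n-c_i^{n-1})\dd x=-\tau D^n.
  \end{align*}
  As $\nrg^0\le C$, $\nrg^n\ge0$, $|u^n|\le L$ and $g'\le C$, the first two bounds in \eqref{eq:energy} follow.
  Next, \eqref{eq:scheme1} and the Cauchy-Schwarz inequality imply
  \begin{align*}
    \int_\Omega(c_1^n-c_1^k)\zeta\dd x
    \le C\tau\sum_{j=k+1}^n\sqrt{D^j}\,\|\zeta\|_{H^1}
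    \le C\sqrt{(n-k)\tau}\,\|\zeta\|_{H^1}.
  \end{align*}
  The choice $\zeta=c_1^n-c_1^k$ gives the third bound.
\end{proof}
The estimate on second derivatives rests on two functional inequalities, which do not involve the scheme.
The first is a variant of the one in \cite{CM}, and the second is that of \cite{LV}.
\begin{lem}
  \label{lem:ineq}
  Let $u\in\Hn$ with $\max|u|<L$, and put $c=g(u)$ and $z=f'(c)\Delta c$. Then
  \begin{align}
    \label{eq:bochner}
    \int_\Omega\big[4(\Delta u)^2+z^2\big]\dd x\le(d+4)\int_\Omega z\,\Delta u\dd x.
  \end{align}
  Let $v\in\Hn$ with $\min v>0$. Then
  \begin{align}
    \label{eq:LV}
    \int_\Omega\frac{|\nabla v|^2}v\dd x\le(2+\sqrt d)\,|\Omega|^{1/2}\,\|\nabla^2v\|_{L^2}.
  \end{align}
\end{lem}
\begin{proof}
  On $(-L,L)$, let $b=g''/g'$, so that $z=\Delta u+b(u)|\nabla u|^2$.
  Convergence in $H^2(\Omega)$ implies convergence in $W^{1,4}(\Omega)\cap C(\overline\Omega)$,
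  so by density we may assume $u,v\in C^\infty(\overline\Omega)$.

  From $(g')^2=a(g)$ we get $g''=\frac12a'(g)$, and hence $b'+b^2=g'''/g'=\frac12a''(g)\le0$.
  Bochner's formula $\frac12\Delta|\nabla u|^2=|\nabla^2u|^2+\nabla u\cdot\nabla\Delta u$ now gives
  \begin{align*}
    \tfrac12\Delta|\nabla u|^2-\nabla u\cdot\nabla z
    &=|\nabla^2u|^2-2b(u)\,\nabla u\cdot\nabla^2u\,\nabla u-b'(u)|\nabla u|^4\\
    &\ge\big|\nabla^2u-b(u)\nabla u\otimes\nabla u\big|^2
      \ge\frac1d(2\Delta u-z)^2,
  \end{align*}
  because the last matrix has trace $2\Delta u-z$.
  On $\partial\Omega$, the vector $\nabla u$ is tangential.
  Differentiation of $\nml\cdot\nabla u=0$ in its direction shows that
  \begin{align}
    \label{eq:boundary}
    \tfrac12\,\nml\cdot\nabla|\nabla u|^2=-\nabla u\cdot(\nabla\nml)\nabla u,
  \end{align}
  which is non-positive since $\Omega$ is convex.
  Integration over $\Omega$ thus yields $\int_\Omega(2\Delta u-z)^2\dd x\le d\int_\Omega z\Delta u\dd x$.
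  After expanding the square, this is \eqref{eq:bochner}.

  For \eqref{eq:LV}, apply the divergence theorem to $|\nabla v|^2\nabla v/v$:
  \begin{align*}
    X:=\int_\Omega\frac{|\nabla v|^4}{v^2}\dd x
    =\int_\Omega\frac{|\nabla v|^2\Delta v+2\nabla v\cdot\nabla^2v\,\nabla v}v\dd x
    \le(2+\sqrt d)\,X^{1/2}\|\nabla^2v\|_{L^2}.
  \end{align*}
  The left-hand side of \eqref{eq:LV} is at most $|\Omega|^{1/2}X^{1/2}$, so the claim follows.
\end{proof}
\begin{lem}
  \label{lem:H2}
  For $n\ge1$, we have $\|u^n\|_{H^2}^3+\|c_1^n\|_{H^2}^3\le C(1+D^n)$.
\end{lem}
\begin{proof}
  Let $S=\|u^n\|_{H^2}+\|c_1^n\|_{H^2}$ and $J=\int_\Omega f'(c_1^n)\Delta c_1^n\,\Delta u^n\dd x$.
  By \eqref{eq:H2}, \eqref{eq:fprop} and \eqref{eq:bochner}, we have $S^2\le C(1+J)$.
  Multiply \eqref{eq:potdiff} by $-\Delta c_1^n$ and integrate by parts, using $\nabla c_2^n=-\nabla c_1^n$:
  \begin{align*}
    J+\tau\int_\Omega(ff')'(c_1^n)|\nabla c_1^n|^2\dd x
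    =\chi\int_\Omega\nabla c_1^{n-1}\cdot\nabla c_1^n\dd x
    +\sum_{i=1}^2\int_\Omega\frac{\nabla c_i^n}{\sqrt{c_i^n}}\cdot\sqrt{c_i^n}\,\nabla\mu_i^n\dd x.
  \end{align*}
  The integral on the left is non-negative by \eqref{eq:fprop}.
  The first term on the right is bounded by \eqref{eq:energy},
  and the sum is at most $C(SD^n)^{1/2}$ by \eqref{eq:LV}.
  Hence
  \begin{align}
    \label{eq:absorb}
    S^2\le C+C(SD^n)^{1/2}\le C+\tfrac12S^2+C(D^n)^{2/3}
  \end{align}
  by Young's inequality, and so $S^3\le C(1+D^n)$.
\end{proof}
\begin{rmk}
  \label{rmk:nonconvex}
  Convexity of $\Omega$ is used only for the sign of \eqref{eq:boundary}.
  On any smooth, bounded and connected domain,
  the boundary integral of \eqref{eq:boundary} is at most $C\|u\|_{H^1}\|u\|_{H^2}$,
  by the trace inequality $\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|_{L^2}\|v\|_{H^1}$.
  A term of this size then appears on the right of \eqref{eq:bochner}.
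  In view of \eqref{eq:energy}, it adds $CS$ to the right of \eqref{eq:absorb}, where it is absorbed.
  So Theorem \ref{thm:main} holds on such domains as well.
\end{rmk}

\section{A priori bounds for the auxiliary potentials}
\label{sct:q}
Here we follow \cite[Section 5]{CM}, and estimate the potentials through their weighted average.
For $n\ge1$, let $p^n=c_1^n\mu_1^n+c_2^n\mu_2^n$, let $\lambda^n\in\setR$ be the mean value of $p^n$ over $\Omega$, and put
\begin{align*}
  q_i^n=\omega(c_i^n)(\mu_i^n-\lambda^n),\qquad
  F^n=\omega(c_1^n)\omega(c_2^n)(\mu_2^n-\mu_1^n).
\end{align*}
Since $g'(u^n)=\omega(c_1^n)\omega(c_2^n)$, equation \eqref{eq:scheme2} reads
\begin{align}
  \label{eq:dpot}
  \omega(c_1^n)q_2^n-\omega(c_2^n)q_1^n=F^n
  =\Delta u^n-\tau u^n+\chi\big(c_1^{n-1}-\tfrac12\big)\omega(c_1^n)\omega(c_2^n).
\end{align}
For $\zeta\in C^\infty(\overline\Omega)\cap\Hn$, we have
$\int_\Omega c_i^n\nabla\mu_i^n\cdot\nabla\zeta\dd x=-\int_\Omega(\mu_i^n-\lambda^n)\dv(c_i^n\nabla\zeta)\dd x$.
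By \eqref{eq:factor}, equation \eqref{eq:scheme1} therefore gives
\begin{align}
  \label{eq:dcont}
  \int_\Omega\Big[-\frac{c_i^n-c_i^{n-1}}\tau\,\zeta
  +m_iq_i^n\big(\alpha(c_i^n)\Delta\zeta+\omega(1-c_i^n)\nabla f(c_i^n)\cdot\nabla\zeta\big)\Big]\dd x
  =m_i\tau(\mu_i^n,\zeta)_{H^1}.
\end{align}
\begin{lem}
  \label{lem:q}
  For $n\ge1$ and $i=1,2$, we have $\|q_i^n\|_{L^{3/2}}^2\le C(1+D^n)$.
\end{lem}
\begin{proof}
  We omit the index $n$.
  By \eqref{eq:dpot} and Lemma \ref{lem:H2}, $\|F\|_{L^2}^2\le C(1+D)$.
  By \eqref{eq:factor},
  \begin{align*}
    \nabla p=c_1\nabla\mu_1+c_2\nabla\mu_2-F\,\nabla u.
  \end{align*}
  Since $c_i\le\sqrt{c_i}$ and $\|\nabla u\|_{L^2}\le C$, it follows that
  $\|p-\lambda\|_{L^{3/2}}^2\le C\|\nabla p\|_{L^1}^2\le C(1+D)$.
  Finally, $\mu_1=p-c_2(\mu_2-\mu_1)$ and $\mu_2=p+c_1(\mu_2-\mu_1)$, so that
  \begin{align*}
    q_1=\omega(c_1)(p-\lambda)-\alpha(c_2)F,\qquad
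    q_2=\omega(c_2)(p-\lambda)+\alpha(c_1)F.
  \end{align*}
  As $\alpha$ and $\omega$ are bounded, the claim follows.
\end{proof}

\section{Convergence and proof of Theorem \ref{thm:main}}
\label{sct:limit}
For $t\in((n-1)\tau,n\tau]$, let $\bar c_i^\tau(t)=c_i^n$ and $\bar u^\tau(t)=u^n$ if $n\ge0$,
and let $\bar q_i^\tau(t)=q_i^n$ and $\bar\mu_i^\tau(t)=\mu_i^n$ if $n\ge1$.
\begin{lem}
  \label{lem:compact}
  There are functions $c_i$ and $q_i$ with $c_1+c_2=1$, $0\le c_i\le1$,
  and the four properties listed in Theorem \ref{thm:main},
  such that along a sequence $\tau\downarrow0$, and for all $T>0$,
  \begin{align}
    \label{eq:convc}
    \bar c_i^\tau\to c_i,\quad \bar c_i^\tau(\cdot-\tau)&\to c_i &&\text{in $L^2(\Omega_T)$},\\
    \label{eq:convu}
    \bar u^\tau&\rightharpoonup f(c_1) &&\text{in $L^3(0,T;\Hn)$},\\
    \label{eq:convq}
    \bar q_i^\tau&\rightharpoonup q_i &&\text{in $L^2(0,T;L^{3/2}(\Omega))$},\\
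    \label{eq:convcoef}
    \Phi(\bar c_i^\tau)\to\Phi(c_i),\quad
    \Phi(\bar c_i^\tau)\nabla f(\bar c_i^\tau)&\to\Phi(c_i)\nabla f(c_i) &&\text{in $L^2(0,T;L^3(\Omega))$},
  \end{align}
  where $\Phi\in C([0,1])$ is arbitrary.
\end{lem}
\begin{proof}
  By \eqref{eq:energy}, the functions $\bar c_1^\tau(t)$ and $\bar u^\tau(t)$ are uniformly bounded in $H^1(\Omega)$, and
  \begin{align}
    \label{eq:holder}
    \|\bar c_1^\tau(t)-\bar c_1^\tau(s)\|_{L^2}\le C(|t-s|+\tau)^{1/4}\qquad\text{for $s,t>-\tau$}.
  \end{align}
  By Rellich's theorem and a diagonal argument,
  $\bar c_1^\tau(t)$ converges in $L^2(\Omega)$ for all rational $t\ge0$ along some sequence $\tau\downarrow0$.
  By \eqref{eq:holder}, it then converges for all $t\ge0$.
  The limit $c_1$ is $\frac14$-H\"older continuous in $L^2(\Omega)$, has values in $[0,1]$, and satisfies $c_1(0)=c_1^0$.
  Put $c_2=1-c_1$ and $u=f(c_1)=-f(c_2)$.
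  The uniform $H^1$-bounds pass to $c_1(t)$ and $u(t)$.
  Dominated convergence and \eqref{eq:holder} give \eqref{eq:convc}.
  Along a subsequence, $\bar c_i^\tau\to c_i$ a.e., and so $\bar u^\tau\to u$ in $L^2(\Omega_T)$.

  Since $\tau\sum_nD^n\le C$, Lemmas \ref{lem:H2} and \ref{lem:q} bound
  $\bar u^\tau$ and $\bar c_i^\tau$ in $L^3(0,T;\Hn)$, and $\bar q_i^\tau$ in $L^2(0,T;L^{3/2}(\Omega))$.
  These spaces are reflexive.
  After a diagonal extraction over $T=1,2,\ldots$, we obtain \eqref{eq:convu} and \eqref{eq:convq},
  as well as $c_i,f(c_i)\in L^3(0,T;\Hn)$. The latter includes the Neumann conditions.

  Each $v\in\Hn$ satisfies $\|\nabla v\|_{L^2}^2\le\|v\|_{L^2}\|\Delta v\|_{L^2}$, and hence
  \begin{align*}
    \|\nabla v\|_{L^3}^2\le\|\nabla v\|_{L^2}\|\nabla v\|_{L^6}\le C\|v\|_{L^2}^{1/2}\|v\|_{H^2}^{3/2}.
  \end{align*}
  Take $v=\bar u^\tau(t)-u(t)$ and apply H\"older's inequality in time.
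  It follows that $\nabla\bar u^\tau\to\nabla u$ in $L^2(0,T;L^3(\Omega))$.
  As $\Phi(\bar c_i^\tau)\to\Phi(c_i)$ boundedly and a.e., dominated convergence yields \eqref{eq:convcoef}.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
  Only \eqref{eq:wfcont} and \eqref{eq:wfpot} remain to be checked.
  Let $\xi$ be a test function, and let $\tau$ be so small that $\xi(t)=0$ for $t\le\tau$.
  Use $\zeta=\xi(t)$ in \eqref{eq:dcont} for $t\in((n-1)\tau,n\tau]$,
  integrate over $t>0$, and shift the difference quotient to $\xi$:
  \begin{multline*}
    \int_0^\infty\!\!\int_\Omega\Big[\frac{\xi(t+\tau)-\xi(t)}\tau\,\bar c_i^\tau
    +m_i\bar q_i^\tau\big(\alpha(\bar c_i^\tau)\Delta\xi
    +\omega(1-\bar c_i^\tau)\nabla f(\bar c_i^\tau)\cdot\nabla\xi\big)\Big]\dd x\dd t\\
    =m_i\tau\int_0^\infty(\bar\mu_i^\tau,\xi)_{H^1}\dd t.
  \end{multline*}
  The right-hand side is $O(\sqrt\tau)$,
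  because $m_i\tau\int_0^\infty\|\bar\mu_i^\tau\|_{H^1}^2\dd t\le\tau\sum_nD^n\le C$.
  On the left, the difference quotient converges uniformly to $\partial_t\xi$.
  By \eqref{eq:convq} and \eqref{eq:convcoef}, $\bar q_i^\tau$ converges weakly,
  and its coefficient converges strongly in the dual space.
  This proves \eqref{eq:wfcont}.

  Now read \eqref{eq:dpot} as an identity between the interpolants.
  By \eqref{eq:convq} and \eqref{eq:convcoef},
  its left-hand side converges to $\omega(c_1)q_2-\omega(c_2)q_1$ weakly in $L^1(\Omega_T)$.
  By \eqref{eq:convc}, \eqref{eq:convu} and \eqref{eq:convcoef},
  its right-hand side converges in the same sense to $\Delta f(c_1)+\chi(c_1-\frac12)\omega(c_1)\omega(c_2)$.
  Since $c_1-\frac12=\frac12(c_1-c_2)$, this is \eqref{eq:wfpot}.
\end{proof}

\end{document}
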